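\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\bigskip}

\begin{document}

\title{Testing the predictor effect on a functional response: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Patilea, S\'anchez-Sellero and Saumard proposed a nonparametric test of the hypothesis that a functional response has zero conditional mean given a functional covariate. Their statistic is a studentized nearest neighbor quadratic form, evaluated at a projection of the covariate selected by penalized maximization. Their main theorem says that it is asymptotically standard normal under the null hypothesis. This paper gives a short, self-contained proof of that theorem. The denominator is bounded below, for all projections at once, by a deterministic inequality. The numerator is bounded above by comparison with a Gaussian quadratic form, and the normal limit follows from a second order Taylor bound. No exponential inequality or central limit theorem for $U$-statistics is used. The response needs only a finite fourth moment, and no condition is placed on its conditional variance or on the law of the covariate. The consistency theorem is also proved, under weaker conditions than the original ones.}
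\end{abstract}

\section{Introduction}

Regression with curves as responses is a standard part of functional data analysis, and a first question in any such study is whether the predictor affects the mean response at all. Let $U$ be a response with values in a separable Hilbert space $\mathcal H$ and let $X$ be a covariate. The hypothesis to be tested is
\begin{equation}\label{h0}
H_0:\ \E(U\mid X)=0\quad\text{almost surely (a.s.)},
\end{equation}
with no model assumed under the alternative.

For finite dimensional data, Fan and Li (1996) and Zheng (1996) based tests on kernel quadratic forms, and Stute and Gonz\'alez-Manteiga (1996) used nearest neighbor weights. Following an idea of Bierens (1990), Lavergne and Patilea (2008) reduced the covariate to one projection, chosen by a penalized criterion. Patilea, S\'anchez-Sellero and Saumard (2016), hereafter PSS, combined these ideas for a functional response and a functional covariate. Their main result, the theorem in section 3.3 of arXiv:1209.2085, is that the resulting statistic has a standard normal limit under $H_0$. Maistre and Patilea (2014) obtained such a limit for a different statistic, which involves no search over projections. We know of no proof of the theorem of PSS other than the original one.

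That proof has three parts. The numerator is bounded uniformly over projections by truncating the responses and estimating the four norms in the exponential inequality of Gin\'e, Lata{\l}a and Zinn (2000). The denominator is bounded uniformly through a second truncation and an inequality of Hoeffding (1963). The limit at one projection is obtained by checking the three conditions of a central limit theorem of de Jong (1987).

We replace each part by a direct computation. First, grouping the observations into blocks of neighbors and using the Cauchy--Schwarz inequality bounds the denominator below by two sample means that do not depend on the projection. Second, after symmetrization the numerator is a Gaussian quadratic form whose Hilbert--Schmidt norm is again bounded by a sample mean free of the projection. Third, the characteristic function of the normalized numerator nearly solves $\varphi'(t)=-t\varphi(t)$. The weights are so local that the error can be bounded in absolute value, term by term. The only limit theorems needed under $H_0$ are the law of large numbers and the theorems of L\'evy, Slutsky and P\'olya.

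The ingredients have a history. The reduction to finitely many orderings is due to PSS, who used the count of Cover (1967); they also used the row sum bound (\ref{row}) below. The inequality for the denominator is a variant of the bound of Welch (1974). Symmetrization is standard for degenerate $U$-statistics; see de la Pe\~na and Gin\'e (1999), Chen (2018) and Song, Chen and Kato (2019). The passage to Gaussian forms is familiar from proofs of the Hanson--Wright inequality, such as that of Rudelson and Vershynin (2013). The differential equation method is that of Stein (1972) and Tikhomirov (1980). For normal approximation of quadratic forms and degenerate $U$-statistics along related lines, see G\"otze and Tikhomirov (2002) and D\"obler and Peccati (2017). Our contribution is to show that elementary forms of these ideas suffice here. None of the results just cited is used in the proofs.

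In section \ref{sec_uni} we express the statistic for a univariate predictor in terms of ranks. Section \ref{sec_fun} treats a functional predictor and contains the statements, under the null hypothesis and under the alternatives. All proofs are in the appendix.

\section{The univariate predictor case}\label{sec_uni}

Let $(U_1,X_1),\ldots,(U_n,X_n)$ be a sample of $(U,X)$, with $X$ real-valued for the moment. Let $R=(R_1,\ldots,R_n)$ be the vector of ranks of the $X_i$, with ties broken by index. Given a kernel $K$ and a bandwidth $h$, PSS consider
\begin{align*}
Q_n&=\frac{1}{n(n-1)h}\sum_{i\ne j}\langle U_i,U_j\rangle K\Big(\frac{R_i-R_j}{nh}\Big),\\
\widehat v_n^{\,2}&=\frac{2}{n(n-1)h}\sum_{i\ne j}\langle U_i,U_j\rangle^2K^2\Big(\frac{R_i-R_j}{nh}\Big),
\end{align*}
and the ratio $nh^{1/2}Q_n/\widehat v_n$. It is convenient to remove the normalizing factors. Put
$$
m=nh,\qquad k_{ij}=k_{ij}(R)=\frac{K((R_i-R_j)/m)}{K(0)},\qquad 1\le i,j\le n,
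$$
and
$$
S(R)=\sum_{i<j}k_{ij}\langle U_i,U_j\rangle,\qquad V^2(R)=\sum_{i<j}k_{ij}^2\langle U_i,U_j\rangle^2 .
$$
With the convention $0/0=0$, the ratio equals
\begin{equation}\label{TR}
T(R)=\sqrt{\frac{n}{n-1}}\;\frac{S(R)}{V(R)} .
\end{equation}
The covariate thus enters only through a permutation of $\{1,\ldots,n\}$.

\section{The functional predictor case}\label{sec_fun}

For a functional covariate, PSS take an orthonormal basis $\psi_1,\psi_2,\ldots$ and a dimension $p=p_n\ge1$, and work with the scores
\begin{equation}\label{scores}
w_i=(\langle X_i,\psi_1\rangle,\ldots,\langle X_i,\psi_p\rangle)^\top\in\R^p .
\end{equation}
Under the null hypothesis this special form plays no role. We therefore let $X$ take values in any measurable space, and let $w_1,\ldots,w_n\in\R^p$ be any measurable functions of $(X_1,\ldots,X_n)$.

\subsection{A counting lemma}

For $\gamma\in\R^p$, let $R(\gamma)$ be the vector of ranks of $w_1^\top\gamma,\ldots,w_n^\top\gamma$. As in section 3.2 of PSS, ties are broken by index. A remark in the appendix covers the case where they are left unbroken.

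\begin{lem}\label{count}
The set $\mathcal O=\{R(\gamma):\gamma\in\R^p\}$ has at most $n^{2p}$ elements.
\end{lem}

\subsection{The test statistic with functional predictor}

Let $B_p$ be a subset of the unit sphere of $\R^p$, let $\gamma_0^{(p)}\in B_p$ be a non-random direction, and let $\alpha_n>0$ be a penalty. The statistic of PSS is
\begin{equation}\label{Tn}
T_n=T(R(\widehat\gamma_n)),\qquad
\widehat\gamma_n\in\arg\max_{\gamma\in B_p}\Big[T(R(\gamma))-\alpha_n\I_{\{\gamma\ne\gamma_0^{(p)}\}}\Big].
\end{equation}
The criterion takes finitely many values, so the maximum is attained, and any measurable choice of maximizer may be used. At level $a$, the test rejects when $T_n\ge z_{1-a}=\Phi^{-1}(1-a)$, where $\Phi$ is the standard normal distribution function.

\subsection{Behavior under the null hypothesis}

\noindent\textbf{Assumption D.} The pairs $(U_i,X_i)$ are independent copies of $(U,X)$, and $0<\E\|U\|^4<\infty$.

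\medskip
\noindent\textbf{Assumption K.} (a) $K$ is a continuous, even probability density, nonincreasing on $[0,\infty)$. (b) $h\to0$ and $nh\to\infty$.

\medskip
Both are implied by the assumptions of the same name in PSS. Those require in addition that $\E\|U\|^8<\infty$, that $\|X\|$ has an exponential moment, that all projections of $X$ have continuous laws, and that $\E(\|U\|^\nu\mid X)$ is bounded for some $\nu>2$. They also require a positive lower bound on a truncated conditional second moment of $\langle U_1,U_2\rangle$, which in particular excludes $U=0$ a.s. Finally, they ask for open nested sets $B_p$, an integrable Fourier transform for $K$, $nh^2\to\infty$, and $p\to\infty$ no faster than a power of $\ln n$.

We write $\E_n$ and $\PP_n$ for expectation and probability given $X_1,\ldots,X_n$. The first step is to bound the denominator and the numerator of (\ref{TR}) over all directions.

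\begin{lem}\label{unif}
Let Assumptions D and K hold.

(A) There is a constant $c_0>0$ such that $\PP\{\min_R V^2(R)\ge c_0nm\}\to1$, where the minimum is over all $R\in\{1,\ldots,n\}^n$.

(B) Under $H_0$, $\max_{R\in\mathcal O}|S(R)|=O_\PP(\sqrt{nm}\;p\ln n)$.
\end{lem}

The second step is a normal approximation in the privileged direction.

\begin{lem}\label{clt}
Let Assumptions D and K and $H_0$ hold. Let $S$ and $V$ be computed at $R(\gamma_0^{(p)})$, and put $\sigma^2=\E_nV^2$. There are functions $\varepsilon_n$ of $X_1,\ldots,X_n$, tending to zero in probability, such that on the event $\{\varepsilon_n<\infty\}$ we have $\sigma>0$ and
$$
\E_n\big|V^2/\sigma^2-1\big|\le\varepsilon_n,\qquad
\big|\E_ne^{\ii tS/\sigma}-e^{-t^2/2}\big|\le\varepsilon_n(t^2+|t|^3),\quad t\in\R .
$$
\end{lem}

Together they give the main theorem of PSS, with the same condition on the penalty.

\begin{theor}\label{main}
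Let Assumptions D and K hold, and let $\alpha_n/(p\ln n)\to\infty$. Under $H_0$, $\PP(\widehat\gamma_n=\gamma_0^{(p)})\to1$ and
$$
\sup_{x\in\R}\big|\PP_n(T_n\le x)-\Phi(x)\big|\to0\quad\text{in probability}.
$$
In particular, $T_n$ converges in law to $N(0,1)$, and the test $\I(T_n\ge z_{1-a})$ has asymptotic level $a$.
\end{theor}

The univariate case corresponds to $p=1$, $w_i=X_i$ and $B_1=\{1\}$.

\subsection{The behavior under the alternatives}

In this subsection the scores are those in (\ref{scores}). For a bounded real sequence $r_n$, consider
$$
H_{1n}:\ U_i=U_i^0+r_n\delta(X_i),\qquad \E(U^0\mid X)=0,
$$
where the $(U_i^0,X_i)$ are independent copies of $(U^0,X)$. For $\widetilde\gamma\in\R^{p_0}$, write $\langle X,\widetilde\gamma\rangle=\sum_{l\le p_0}\widetilde\gamma_l\langle X,\psi_l\rangle$.

\begin{theor}\label{alt}
Suppose that Assumption K holds and that
\begin{enumerate}
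\item[(a)] $\E\|U^0\|^4<\infty$ and $\E\|\delta(X)\|^4<\infty$;
\item[(b)] $\alpha_n\to\infty$ and $r_n^2nh^{1/2}/\alpha_n\to\infty$;
\item[(c)] some fixed $\widetilde\gamma\in\R^{p_0}$, completed by zeros, lies in $B_p$ for all large $n$, the variable $\langle X,\widetilde\gamma\rangle$ has a continuous distribution function, and $\E[\delta(X)\mid\langle X,\widetilde\gamma\rangle]$ is not a.s.\ zero.
\end{enumerate}
Then $T_n\to+\infty$ in probability under $H_{1n}$.
\end{theor}

This contains the consistency theorem in section 3.4 of PSS. Their Lipschitz condition on $K$, their condition $nh^4\to\infty$ and their Fourier condition on $\delta$ are not needed.

\subsection{Practical aspects}

In applications the basis is usually estimated by functional principal components, and the critical values are corrected by a wild bootstrap. Both are special cases of Theorem \ref{main}.

\begin{cor}\label{boot}
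Let Assumptions D and K hold, and let $\alpha_n/(p\ln n)\to\infty$.

(a) Under $H_0$, $T_n$ is asymptotically $N(0,1)$ for any basis estimated from $X_1,\ldots,X_n$.

(b) Let $\zeta_1,\zeta_2,\ldots$ be i.i.d., independent of the data, with mean zero, variance one and a finite fourth moment. Let $T_n^b$ be computed with $\zeta_iU_i$ in place of $U_i$. Whether or not $H_0$ holds,
$$
\sup_{x\in\R}\big|\PP(T_n^b\le x\mid U_1,X_1,\ldots,U_n,X_n)-\Phi(x)\big|\to0\quad\text{in probability}.
$$
\end{cor}

PSS also establish power against $H_{1n}$ with an estimated basis and with bootstrap critical values. We do not revisit those two complements.

\section{Appendix: proofs}

By Assumption K-(a), $0\le k_{ij}=k_{ji}\le k_{ii}=1$. Fix $c>0$ with $K(c)\ge K(0)/2$, so that $k_{ij}\ge1/2$ whenever $|R_i-R_j|\le cm$. Since $K$ is monotone on $[0,\infty)$, for every permutation $R$ and every $i$,
\begin{equation}\label{row}
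\sum_{j}k_{ij}\le1+\frac{2}{K(0)}\sum_{l\ge1}K(l/m)\le1+\frac{m}{K(0)}=:\kappa=O(m).
\end{equation}
Hence, for all real numbers $y_i$ and $z_i$,
\begin{equation}\label{schur}
\sum_{i,j}k_{ij}y_iz_j\le\frac\kappa2\sum_i(y_i^2+z_i^2).
\end{equation}
Under $\PP_n$ the ranks $R(\gamma)$ are fixed and the $U_i$ are independent. They are centered if $H_0$ holds. Put
$$
x_i=\{\E(\|U_i\|^4\mid X_i)\}^{1/2},\qquad M=\sum_ix_i^2,
$$
so that $\E M=n\E\|U\|^4$.

\bigskip
\begin{proof}[Proof of Lemma \ref{count}]
We claim that $L$ linear forms on a $p$-dimensional space produce at most $(2L+1)^p$ sign vectors in $\{-,0,+\}^L$. This is clear if $L=0$ or $p=0$, and we use induction on $L$. The sign vectors of the first $L-1$ forms divide the space into at most $(2L-1)^p$ convex cells. If the last form is zero, it divides no cell. Otherwise its kernel has dimension $p-1$ and meets at most $(2L-1)^{p-1}$ cells. By convexity only these can be divided, each into at most three parts. The claim follows from
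$$
(2L-1)^p+2(2L-1)^{p-1}\le(2L+1)^p .
$$
Now $R(\gamma)$ is determined by the signs of the $L=n(n-1)/2$ forms $\gamma\mapsto(w_i-w_j)^\top\gamma$, and $2L+1\le n^2$.
\end{proof}

The set of $(w_1,\ldots,w_n)$ for which a given $R$ belongs to $\mathcal O$ is a projection of a $\sigma$-compact set, so maxima over $\mathcal O$ are measurable.

\bigskip
\begin{proof}[Proof of Lemma \ref{unif}]
(A) Choose a unit vector $u\in\mathcal H$ with $\E\langle U,u\rangle^2>0$. For a set $I$ of indices, consider the operator $\Gamma_I=\sum_{i\in I}\langle U_i,\cdot\,\rangle U_i$. Its Hilbert--Schmidt norm satisfies
$$
\sum_{i,j\in I}\langle U_i,U_j\rangle^2=\|\Gamma_I\|_{HS}^2\ge\langle\Gamma_Iu,u\rangle^2=\Big(\sum_{i\in I}\langle U_i,u\rangle^2\Big)^2 .
$$
Given $R$, split the indices into the $N=\lceil1/(ch)\rceil$ blocks $I_b=\{i:\lceil R_i/(cm)\rceil=b\}$. Within a block, $k_{ij}\ge1/2$. Keeping only the pairs within blocks and applying the Cauchy--Schwarz inequality over $b$, we get
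$$
8V^2(R)\ge\sum_{b=1}^N\sum_{i,j\in I_b}\langle U_i,U_j\rangle^2-\sum_i\|U_i\|^4
\ge\frac1N\Big(\sum_{i=1}^n\langle U_i,u\rangle^2\Big)^2-\sum_{i=1}^n\|U_i\|^4 .
$$
The right side does not depend on $R$. Divide it by $nm=n^2h$. Since $Nh\to1/c$ and $m\to\infty$, the law of large numbers gives the limit $c\{\E\langle U,u\rangle^2\}^2>0$.

\medskip
(B) We work under $\PP_n$. Let $(U_i')$ be an independent copy of $(U_i)$ and put $Z_i=U_i-U_i'$. Let $G=(G_1,\ldots,G_n)^\top$ be a standard Gaussian vector, independent of all else. For $i\ne j$, the mean of $\langle Z_i,Z_j\rangle$ given $U_1,\ldots,U_n$ is $\langle U_i,U_j\rangle$. The $Z_i$ are independent and symmetric, so multiplying them by the signs $s_i$ of the $G_i$ does not change their joint law. Also $\E(G_iG_j\mid s_1,\ldots,s_n)=(2/\pi)s_is_j$. Two applications of Jensen's inequality give
$$
\E_n\max_{R\in\mathcal O}|S(R)|\le\E_n\max_{R\in\mathcal O}\Big|\sum_{i<j}k_{ij}s_is_j\langle Z_i,Z_j\rangle\Big|
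\le\frac\pi4\,\E_n\max_{R\in\mathcal O}|G^\top A_RG|,
$$
where $A_R$ is the symmetric matrix with zero diagonal and off-diagonal entries $k_{ij}(R)\langle Z_i,Z_j\rangle$.

Fix the $Z_i$, and let $\E_G$ denote integration in $G$. The eigenvalues $\lambda_l$ of $A_R$ sum to zero. By (\ref{schur}), for every $R\in\mathcal O$,
$$
\sum_l\lambda_l^2=\sum_{i\ne j}k_{ij}^2\langle Z_i,Z_j\rangle^2\le\kappa\sum_i\|Z_i\|^4=:\beta^2 .
$$
For $|\theta|\le1/4$ we have $\E e^{\theta(G_1^2-1)}=e^{-\theta}(1-2\theta)^{-1/2}\le e^{2\theta^2}$. By rotation invariance, $G^\top A_RG$ has the law of $\sum_l\lambda_l(G_l^2-1)$. Hence, if $\beta>0$,
$$
\E_G\exp\{\pm G^\top A_RG/(4\beta)\}\le e^{1/8}.
$$
Sum over both signs and all $R\in\mathcal O$. Jensen's inequality and Lemma \ref{count} yield
$$
\E_G\max_{R\in\mathcal O}|G^\top A_RG|\le4\beta\ln(2e^{1/8}n^{2p})\le4\beta\ln(3n^{2p}),
$$
which also holds if $\beta=0$. As $\E_n\beta^2\le16\kappa M$, we conclude that
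$$
\E\max_{R\in\mathcal O}|S(R)|\le4\pi\big(\kappa n\,\E\|U\|^4\big)^{1/2}\ln(3n^{2p})=O(\sqrt{nm}\;p\ln n).
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{clt}]
Put $W_{ij}=k_{ij}\langle U_i,U_j\rangle$ for $i\ne j$. All errors will be bounded in terms of
$$
\rho=\max_i\sum_{j=1}^nk_{ij}x_j .
$$
Note that $x_i\le\rho$ for all $i$, because $k_{ii}=1$.

\medskip
\emph{The variance.} Two terms of $V^2=\sum_{i<j}W_{ij}^2$ are independent under $\PP_n$ unless they share an index. Therefore, by Minkowski's inequality,
\begin{equation}\label{var}
\begin{split}
\E_n(V^2-\sigma^2)^2&\le\sum_i\E_n\Big(\sum_{j\ne i}W_{ij}^2\Big)^2\\
&\le\sum_ix_i^2\;\E_n\Big(\sum_{j\ne i}k_{ij}\|U_j\|^2\Big)^2\le\rho^2M .
\end{split}
\end{equation}

\emph{The differential equation.} Let $f:\R\to\mathbb C$ be smooth and bounded, with $f'$ bounded and $|f''|\le C$. For $i<j$, write
$$
S=W_{ij}+L_i+L_j+Y,\qquad L_i=\sum_{l\ne i,j}W_{il},\quad L_j=\sum_{l\ne i,j}W_{jl},
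$$
where $Y$ involves neither $U_i$ nor $U_j$. Each of $f(Y)$, $f(Y+L_i)$ and $f(Y+L_j)$ is free of $U_i$ or of $U_j$, so its product with $W_{ij}$ has mean zero. Thus
\begin{align*}
|\E_nW_{ij}f(S-W_{ij})|
&=\big|\E_nW_{ij}\{f(Y+L_i+L_j)-f(Y+L_i)-f(Y+L_j)+f(Y)\}\big|\\
&\le C\,\E_n|W_{ij}L_iL_j| .
\end{align*}
Given $U_i$ and $U_j$, the terms of $L_i$ are independent and centered, so the second moment of $L_i$ is at most $\rho\|U_i\|^2$. The same holds with $j$ in place of $i$. By the Cauchy--Schwarz inequality,
$$
\E_n|W_{ij}L_iL_j|\le\rho\,k_{ij}\,\E_n(\|U_i\|^2\|U_j\|^2)\le\rho\,k_{ij}x_ix_j .
$$
Next, $|f(S)-f(S-W_{ij})-W_{ij}f'(S)|\le CW_{ij}^2/2$ by Taylor's formula, and
$$
\E_n|W_{ij}|^3\le k_{ij}(x_ix_j)^{3/2}\le\rho\,k_{ij}x_ix_j .
$$
Hence $|\E_n\{W_{ij}f(S)-W_{ij}^2f'(S)\}|\le\frac32C\rho\,k_{ij}x_ix_j$. Summing over $i<j$ and using (\ref{schur}), we obtain
\begin{equation}\label{stein}
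\big|\E_n\{Sf(S)-V^2f'(S)\}\big|\le C\rho\kappa M .
\end{equation}
When $\sigma>0$, take $f(s)=e^{\ii ts/\sigma}$, $C=t^2/\sigma^2$ and $\varphi(t)=\E_ne^{\ii tS/\sigma}$. Then
$$
\varphi'(t)+t\varphi(t)=\frac{\ii}{\sigma}\,\E_n\{Sf(S)-V^2f'(S)\}-\frac{t}{\sigma^2}\,\E_n\{(V^2-\sigma^2)f(S)\}.
$$
By (\ref{var}) and (\ref{stein}), the modulus of the right side is at most $\varepsilon_n(|t|+t^2)$, where
$$
\varepsilon_n=\frac{\rho\kappa M}{\sigma^3}+\frac{\rho\sqrt M}{\sigma^2}
$$
(and $\varepsilon_n=\infty$ if $\sigma=0$). The two inequalities of the lemma now follow from (\ref{var}) and from
$$
\varphi(t)-e^{-t^2/2}=\int_0^te^{(s^2-t^2)/2}\{\varphi'(s)+s\varphi(s)\}\,ds .
$$

\emph{The size of $\varepsilon_n$.} We have $M\le\kappa M=O_\PP(nm)$. By Lemma \ref{unif}-(A),
$$
\sigma^2\ge c_0nm\,\PP_n(V^2\ge c_0nm)=c_0nm\{1-o_\PP(1)\}.
$$
It remains to see that $\rho=o_\PP(\sqrt{nm})$. Separating the $x_j$ larger than $h^{-1/4}$ from the others, and using (\ref{row}) and the Cauchy--Schwarz inequality,
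$$
\rho\le\kappa h^{-1/4}+\Big(\kappa\sum_jx_j^2\,\I_{\{x_j>h^{-1/4}\}}\Big)^{1/2}.
$$
The first term is $O(h^{1/4}\sqrt{nm})$. The square of the second has mean $o(nm)$, since $\E x_1^2<\infty$ and $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{unif}, $\max_{R\in\mathcal O}|T(R)|=O_\PP(p\ln n)$. This maximum is therefore less than $\alpha_n/2$ with probability tending to one. On that event, the criterion in (\ref{Tn}) exceeds $-\alpha_n/2$ at $\gamma_0^{(p)}$ and is below $-\alpha_n/2$ elsewhere. Hence $\PP(\widehat\gamma_n=\gamma_0^{(p)})\to1$.

Every subsequence has a further subsequence along which $\varepsilon_n\to0$ and $\PP_n(\widehat\gamma_n\ne\gamma_0^{(p)})\to0$ a.s. Along it, for almost every sequence of covariates, Lemma \ref{clt} and L\'evy's continuity theorem show that under $\PP_n$, $S/\sigma\to N(0,1)$ in law and $V/\sigma\to1$ in probability. By (\ref{TR}) and Slutsky's theorem, $\PP_n(T_n\le x)\to\Phi(x)$, and the convergence is uniform in $x$ by P\'olya's theorem. This proves the conditional statement. Taking expectations gives the unconditional one.
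\end{proof}

\noindent\textbf{Remark (unbroken ties).} Suppose that $R_i(\gamma)$ is defined instead as the number of $j$ with $w_j^\top\gamma\le w_i^\top\gamma$. Under the assumptions of PSS the theorem is unchanged. Indeed, Lemmas \ref{count} and \ref{unif}-(A) apply as they stand, and the rest of the proof uses the permutation property only through (\ref{row}). In PSS the scores (\ref{scores}) give probability zero to every affine hyperplane. Hence, a.s., any $p+1$ of them are affinely independent, and for no unit vector $\gamma$ do more than $p$ projections coincide. Each rank then exceeds its tie-broken version by an amount between $0$ and $p-1$, so (\ref{row}) holds with $\kappa+2p$ in place of $\kappa$. Their conditions on $h$ and $p$ give $p=o(m)$, so this is still $O(m)$.

\bigskip
\begin{proof}[Proof of Theorem \ref{alt}]
Let $F$ be the distribution function of $\langle X,\widetilde\gamma\rangle$. The variables $\xi_i=F(\langle X_i,\widetilde\gamma\rangle)$ are uniform on $[0,1]$ and a.s.\ determine the $\langle X_i,\widetilde\gamma\rangle$. Their ranks are a.s.\ $R=R(\widetilde\gamma)$, with no ties. Put $g(\xi_i)=\E\{\delta(X_i)\mid\xi_i\}$ and $g_i=g(\xi_i)$, so that $\E\|g_1\|^2>0$. Write $U_i=e_i+r_ng_i$. Given $\xi_1,\ldots,\xi_n$, the $e_i$ are independent and centered. The fourth moments of $e_i$ and $g_i$ are bounded in $n$. We have
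$$
S(R)=\sum_{i<j}k_{ij}\langle e_i,e_j\rangle+r_n\sum_i\Big\langle e_i,\sum_{j\ne i}k_{ij}g_j\Big\rangle+r_n^2\sum_{i<j}k_{ij}\langle g_i,g_j\rangle
=:S_0+r_nS_1+r_n^2S_2 .
$$
By orthogonality, (\ref{row}) and (\ref{schur}),
$$
\E S_0^2\le\E\sum_{i,j}k_{ij}\|e_i\|^2\|e_j\|^2=O(nm),\qquad
\E S_1^2\le\kappa\,\E\sum_{i,j}k_{ij}\|e_i\|^2\|g_j\|^2=O(nm^2).
$$
Since $r_n^2\sqrt{nm}=r_n^2nh^{1/2}\to\infty$, and hence $r_n^2n\to\infty$, it follows that $S_0+r_nS_1=o_\PP(r_n^2nm)$.

For $f:[0,1]\to\mathcal H$, let $D(f)=\sum_{i,j}k_{ij}\|f(\xi_i)-f(\xi_j)\|^2$. Once $ch\le1$, at least $cm$ ranks lie within distance $cm$ of any given one, so $\sum_jk_{ij}\ge cm/2$. Thus
\begin{equation}\label{S2}
2S_2=\sum_i\Big(\sum_jk_{ij}-1\Big)\|g_i\|^2-\frac{D(g)}2\ge\Big(\frac{cm}2-1\Big)\sum_i\|g_i\|^2-\frac{D(g)}2 .
\end{equation}
We claim that $D(g)=o_\PP(nm)$. First let $f$ be continuous. By the Glivenko--Cantelli theorem, $\max_i|R_i/n-\xi_i|\to0$ a.s. By uniform continuity and (\ref{row}), the pairs with $|R_i-R_j|\le n\sqrt h$ contribute $o_\PP(nm)$ to $D(f)$. The other pairs have total weight at most
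$$
2n\Big(1+\frac{m}{K(0)}\int_{h^{-1/2}}^\infty K\Big)=o(nm).
$$
As $f$ is bounded, $D(f)=o_\PP(nm)$. Next, $D(g)\le2D(f)+2D(g-f)$, and (\ref{row}) gives
$$
\E D(g-f)\le4\kappa n\int_0^1\|g-f\|^2 .
$$
The integral can be made arbitrarily small with $f$ continuous, which proves the claim.

By (\ref{S2}) and the law of large numbers, there is $c_1>0$ such that $S(R)\ge c_1r_n^2nm$ with probability tending to one. On this event $V(R)>0$. By (\ref{schur}), $V^2(R)\le\kappa\sum_i\|U_i\|^4=O_\PP(nm)$. Condition (b) then gives $T(R)/\alpha_n\to+\infty$ in probability. Finally, $T_n\ge T(R)-\alpha_n$ for all large $n$, by (\ref{Tn}) and condition (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{boot}]
In (a), the estimated scores are measurable functions of $X_1,\ldots,X_n$, so Theorem \ref{main} applies. For (b), apply Theorem \ref{main} with response $\zeta_iU_i$ and covariate $(U_i,X_i)$. These pairs satisfy Assumption D, and $\E(\zeta_iU_i\mid U_i,X_i)=0$.
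\end{proof}

\begin{center}
{\small REFERENCES}
\end{center}

{\footnotesize
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item \textsc{Bierens, H.J.} (1990). A consistent conditional moment test of functional form. \textsl{Econometrica} \textbf{58}, 1443--1458.

\item \textsc{Chen, X.} (2018). Gaussian and bootstrap approximations for high-dimensional $U$-statistics and their applications. \textsl{Ann. Statist.} \textbf{46}, 642--678.

\item \textsc{Cover, T.M.} (1967). The number of linearly inducible orderings of points in $d$-space. \textsl{SIAM J. Appl. Math.} \textbf{15}, 434--439.

\item \textsc{de Jong, P.} (1987). A central limit theorem for generalized quadratic forms. \textsl{Probab. Theory Related Fields} \textbf{75}, 261--277.

\item \textsc{de la Pe\~na, V.H., and Gin\'e, E.} (1999). \textsl{Decoupling: From Dependence to Independence.} Springer, New York.

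\item \textsc{D\"obler, C., and Peccati, G.} (2017). Quantitative de Jong theorems in any dimension. \textsl{Electron. J. Probab.} \textbf{22}. arXiv:1603.00804.

\item \textsc{Fan, Y., and Li, Q.} (1996). Consistent model specification tests: omitted variables and semiparametric functional forms. \textsl{Econometrica} \textbf{64}, 865--890.

\item \textsc{Gin\'e, E., Lata{\l}a, R., and Zinn, J.} (2000). Exponential and moment inequalities for $U$-statistics. In \textsl{High Dimensional Probability II}, 13--38. Birkh\"auser, Boston.

\item \textsc{G\"otze, F., and Tikhomirov, A.} (2002). Asymptotic distribution of quadratic forms and applications. \textsl{J. Theoret. Probab.} \textbf{15}, 423--475.

\item \textsc{Hoeffding, W.} (1963). Probability inequalities for sums of bounded random variables. \textsl{J. Amer. Statist. Assoc.} \textbf{58}, 13--30.

\item \textsc{Lavergne, P., and Patilea, V.} (2008). Breaking the curse of dimensionality in nonparametric testing. \textsl{J. Econometrics} \textbf{143}, 103--122.

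\item \textsc{Maistre, S., and Patilea, V.} (2014). Testing for the significance of functional covariates in regression models. arXiv:1406.6227.

\item \textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2016). Testing the predictor effect on a functional response. \textsl{J. Amer. Statist. Assoc.} \textbf{111}, 1684--1695. arXiv:1209.2085.

\item \textsc{Rudelson, M., and Vershynin, R.} (2013). Hanson--Wright inequality and sub-gaussian concentration. \textsl{Electron. Commun. Probab.} \textbf{18}, no.~82.

\item \textsc{Song, Y., Chen, X., and Kato, K.} (2019). Approximating high-dimensional infinite-order $U$-statistics: statistical and computational guarantees. arXiv:1901.01163.

\item \textsc{Stein, C.} (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \textsl{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} \textbf{2}, 583--602.

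\item \textsc{Stute, W., and Gonz\'alez-Manteiga, W.} (1996). NN goodness-of-fit tests for linear models. \textsl{J. Statist. Plann. Inference} \textbf{53}, 75--92.

\item \textsc{Tikhomirov, A.N.} (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \textsl{Theory Probab. Appl.} \textbf{25}, 790--809.

\item \textsc{Welch, L.R.} (1974). Lower bounds on the maximum cross correlation of signals. \textsl{IEEE Trans. Inform. Theory} \textbf{20}, 397--399.

\item \textsc{Zheng, J.X.} (1996). A consistent test of functional form via nonparametric estimation techniques. \textsl{J. Econometrics} \textbf{75}, 263--289.

\end{list}
}

\end{document}
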